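# On Heterotic Superpotentials and Relative Periods for Arbitrary Bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the tree-level superpotential of every holomorphic vector bundle on a projective Calabi–Yau 3-fold is a relative period. The equality holds off-shell and to all orders in the bundle and complex structure moduli, up to a holomorphic field redefinition and decoupled massive and free fields. No elliptic fibration or stability condition is needed. Each bundle thereby determines a non-compact Calabi–Yau 4-fold whose flux superpotential reproduces its couplings. For spectral cover bundles we construct non-integrable connections whose Chern–Simons functional equals the chain integral ending on the cover, as proposed by Jockers, Mayr and Walcher.

**Contents**

1. Introduction
2. Effective superpotentials and Hodge theoretic data
3. Chern–Simons functional vs. relative periods
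4. Off-shell superpotential for spectral covers
5. Dual 4-folds and general structure groups
6. Two bundles on the quintic
7. Conclusions

Appendix A: The field redefinition

## 1. Introduction

Consider a holomorphic vector bundle $V$ on a Calabi–Yau (CY) 3-fold $Z$, either as a heterotic gauge background or as a $B$-type brane. Its F-terms derive from the holomorphic Chern–Simons functional [2]

$$W\ \propto\ \int_Z\Omega\wedge{\rm tr}\Big(\tfrac12\,a\wedge\bar\partial a+\tfrac13\,a\wedge a\wedge a\Big).\tag{1.1}$$

The four-dimensional theory retains the fields $\phi\in H^1({\rm End}\,V)$ and the complex structure moduli $z$. Integrating out the other modes of $a$ gives the effective superpotential $W_{\rm eff}(z,\phi)$, an infinite sum of tree diagrams.

Jockers, Mayr and Walcher [1] proposed to obtain the superpotential from Hodge theory instead. They considered the $SU(n)$ bundles of ref. [4] on elliptic 3-folds and identified (1.1) with a relative period of the type studied in refs. [3],

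$$\Pi=\int_\Gamma\Omega,\qquad \Gamma\in H_3(Z,D),\tag{1.2}$$

where $D$ is the spectral cover. This in turn is a period of a dual 4-fold in the decoupling limit. Their derivation applies on-shell, where both sides are locally constant in the bundle moduli. The off-shell equality, which carries the couplings of $\phi$, remained a proposal. The extensions to other structure groups and to monad bundles were also left open.

In this note we prove the proposal and remove the restrictions on $Z$ and $V$. For **every** bundle on **every** projective CY 3-fold we construct a smooth divisor $D$, with moduli $t$, and a relative cycle $\Gamma$ such that

$$\boxed{\ \Pi(z,t)=W_{\rm eff}(z,\phi)+\sum_i y_i^2\ }\tag{1.3}$$

in suitable local holomorphic coordinates $(z,\phi,y,w)$. The fields $y$ are massive and the fields $w$ are flat directions. All of $H^1({\rm End}\,V)$ occurs in (1.3).

Several partial relations between (1.1) and (1.2) are known. Thomas [5] related the functional of a rank two bundle to a chain ending on the zeros of a section. Morrison and Walcher [6] expressed its critical values through the algebraic second Chern class. Ref. [7], by Clemens with chapters by Thomas and Voisin, describes the moduli of curves, of bundles and of divisors with line bundles as critical loci, and links the first two by an Abel theorem. Aganagic and Beem [8] argued that branes with the same charge have the same superpotential along the deformations they share. Chain integrals were compared with disc correlators for branes on curves in ref. [9], and heterotic/F-theory matchings were developed in refs. [10, 11]. Direct heterotic computations give first-order obstructions and vacuum values [12], or couplings of a fixed order, as in ref. [13]. To our knowledge none of these works identifies the full function $W_{\rm eff}$ of a general bundle with a period.

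We borrow two ideas. The first is Maruyama's description of a bundle as an elementary transform of a trivial bundle [14]. It also underlies Lazarsfeld–Mukai bundles [15], and a related passage from higher rank to sheaves on divisors is used in Donaldson–Thomas theory [16]. The second is that a potential is essentially determined by its class modulo the square of its Jacobian ideal [17, 18]. Our contribution is to construct off-shell connections for which this congruence holds and which reach every massless field.

Sect. 2 defines the two sides of (1.3) and states the result precisely. Sect. 3 contains the proof. In sect. 4 we treat spectral covers, and in sect. 5 we discuss 4-folds and other structure groups. Sect. 6 gives two examples and sect. 7 our conclusions. A lemma on field redefinitions is proved in the appendix.

## 2. Effective superpotentials and Hodge theoretic data

### 2.1. Families and congruences

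Throughout, $Z$ is a smooth projective 3-fold with trivial canonical bundle and $H^1(\mathcal O_Z)=0$, hence also $H^2(\mathcal O_Z)=0$. Let $(Z_z,\Omega_z)$ be a holomorphic family of deformations over a polydisc. We use parameter polydiscs $T$ with coordinates $\tau=(z,u)$ and shrink them freely around $\tau=0$.

We identify all $Z_z$ smoothly with $Z$ so that each slice $\{p\}\times T$ is a complex submanifold of the total space [19, Prop. 9.5]. Call a tensor *regular* if it is smooth on $Z\times T$ and holomorphic in $\tau$, and write $\mathcal C$ for the sheaf of regular functions. Holomorphic functions on the total space, the forms $\Omega_z$, and partitions of unity on $Z$ are all regular.

Projection along the $(1,0)$-forms of $Z_z$ identifies the $(0,q)$-forms on $Z_z$ with those on $Z$. With this identification $\bar\partial$ preserves regularity. A locally free $\mathcal C$-module can be identified with a fixed smooth bundle, by averaging local identifications that are the identity at $\tau=0$.

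Let $I\subset\mathcal O_{T,0}$ be an ideal and $\mathfrak m$ the maximal ideal. We write $\alpha\equiv0$ mod $I$ if the Taylor series of $\alpha$ in $\tau$ vanishes modulo $I+\mathfrak m^n$ for every $n$. We need three properties of this relation:

* It holds on $Z$ if it holds on a dense open subset.
* A continuous bilinear expression in two such tensors is $\equiv0$ mod $I^2$.
* For a holomorphic function of $\tau$ it means membership in $I$, by Krull's intersection theorem.

### 2.2. The Chern–Simons functional and its massless fields

For two connections with difference $a=A-A'$ put

$${\rm cs}(A,A')=-\frac1{8\pi^2}\,{\rm tr}\Big(2a\wedge F_{A'}+a\wedge d_{A'}a+\tfrac23a^3\Big),$$

so that $d\,{\rm cs}(A,A')={\rm ch}_2(A)-{\rm ch}_2(A')$.

Let $E$ be a holomorphic bundle with Chern connection $A_0$. To define the $z$-dependence of the functional we need a holomorphic reference for the charge of $E$. Fix an ample line bundle $L$. By hard Lefschetz there is a rational line bundle $N_E$ with ${\rm ch}_2(E)+c_1(L)c_1(N_E)=0$. Both line bundles extend to $Z_z$. Give them regular connections compatible with their holomorphic structures, with Chern forms $\lambda$ and $\nu_E$.

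Choose a solution $H_0$ of the Bianchi identity

$$dH_E={\rm ch}_2(A)+\lambda\wedge\nu_E\tag{2.1}$$

at $z=0$, $A=A_0$. Let $\eta_z$ be the transgression of $\lambda\wedge\nu_E$ from $0$ to $z$, and define

$$H_E=H_0+{\rm cs}(A,A_0)+\eta_z,\qquad W_E(z,A)=\int_Z\Omega_z\wedge H_E.\tag{2.2}$$

This depends only on the operator $\bar\partial_A$ on $Z_z$, and it is invariant under gauge transformations near the identity. At $z=0$ it is (1.1) plus a constant. Adding a closed form to $H_0$ adds an $H$-flux term. Replacing the reference by the curvature and five-brane sources of a heterotic vacuum changes $W_E$ by a function of $z$ alone.

Write $A=A_0+a$ with $a\in\Omega^{0,1}({\rm End}\,E)$. We work in Sobolev completions of high order and use a Ricci-flat metric. In the gauge $\bar\partial^*a=0$ we have $a=\phi+m$, with $\phi$ harmonic and $m\in{\rm im}\,\bar\partial^*$. The variation is

$$\delta W_E=-\frac1{4\pi^2}\int_Z\kappa_z\,\Omega_0\wedge{\rm tr}\big(\delta a\wedge F_A^{0,2}\big),$$

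where $\kappa_z\Omega_0$ is the $(3,0)$ part of $\Omega_z$ on $Z$. Stationarity in $m$ therefore reads

$$\Phi(z,\phi,m):={\rm pr}_{{\rm im}\,\bar\partial}\big(\kappa_zF_A^{0,2}\big)=0.\tag{2.3}$$

At the origin $\partial_m\Phi$ is the isomorphism $\bar\partial:{\rm im}\,\bar\partial^*\to{\rm im}\,\bar\partial$. Hence (2.3) has a unique small holomorphic solution $m(z,\phi)$, and

$$W_{\rm eff}(z,\phi)=W_E\big(z,A_0+\phi+m(z,\phi)\big).\tag{2.4}$$

This is the usual tree-level superpotential. Its critical locus in $\phi$ is the local deformation space of the bundle [7, 20].

The trace of $a$ decouples from the trace-free part and has no massless mode. Tensoring $E$ with a line bundle thus changes $W_{\rm eff}$ only by a function of $z$. The same holds for dualizing $E$.

### 2.3. A divisor with flux for every bundle

By a *presentation* of a rank $r$ bundle $E$ we mean an exact sequence

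$$0\to E\xrightarrow{\ \sigma\ }\mathcal O_Z^{\,r}\xrightarrow{\ e\ }i_*M\to0,\qquad H^1(D,M)=0,\tag{2.5}$$

where $i:D\hookrightarrow Z$ is a smooth ample divisor and $M$ is a line bundle on $D$. We then take $L=\mathcal O(D)=\det E^\vee$ in (2.1). The cohomology sequence, Serre duality and Kodaira vanishing give

$$H^1(M)\simeq H^1(E^\vee)^*,\qquad H^0(M)/e(\mathbb C^r)\simeq H^1(E),\qquad H^1(\mathcal O_D)=0.\tag{2.6}$$

Every bundle $V$ has a presentation after a twist, cf. ref. [14]. Indeed, for a sufficiently negative twist $E$ of $V$, the dual $E^\vee$ is globally generated, has ample determinant and has no higher cohomology. A generic $\sigma\in H^0(E^\vee)^r$ is then transverse to the strata of matrices of corank $k$, which have codimension $k^2$. On a 3-fold only $k\le1$ occurs. So $D=\{\det\sigma=0\}$ is smooth and the cokernel of $\sigma$ is a line bundle on $D$. For this twist $H^1(E)=0$ as well.

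Hard Lefschetz gives $H^2(D,\mathbb Q)=i^*H^2(Z,\mathbb Q)\oplus\ker i_*$. The *flux* $\gamma$ is the component of $c_1(M)$ in $\ker i_*$.

### 2.4. The relative period

Choose a holomorphically varying basis $h_0,h_1,\dots$ of $H^0(Z_z,L)$, with $h_0$ defining $D$ at $z=0$. Put

$$h=h_0+\sum_it_ih_i,\qquad D_\tau=\{h=0\}.$$

Let $T$ have coordinates $z$ and $u=(t,s)$, where $s$ denotes $r\,h^1(E)$ auxiliary variables. These are absent for the twist just constructed, but they allow presentations of lower degree.

A class $\Gamma\in H_3(Z,D;\mathbb C)$ whose boundary is Poincaré dual to $\gamma$ extends flatly over $T$. It defines the period $\Pi=\int_\Gamma\Omega_z$, which is independent of $s$. Our main result is the following.

**(T1)** *For every presentation (2.5) and every choice of $H_0$ there is such a class $\Gamma$, together with holomorphic coordinates $(z,\phi,y,w)$ centered at $0\in T$, for which eq. (1.3) holds.*

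The proof uses the known description of the critical locus of $\Pi$ [7], which we recall. Set

$$I=(\partial_{t_i}\Pi)\subset\mathcal O_{T,0},$$

and let $\mathcal N\subset T$ be the possibly non-reduced subspace that $I$ defines. If $v_i$ is the normal vector field of $D_\tau$ corresponding to $\partial_{t_i}$, then

$$\partial_{t_i}\Pi=\int_{D_\tau}\gamma\wedge\iota_{v_i}\Omega_z.\tag{2.7}$$

Since $H^1(\mathcal O_Z)=0$, the forms $\iota_{v_i}\Omega_z$ are a basis of $H^{2,0}(D_\tau)$. By Serre duality, (2.7) are the components of the image of $c_1(M)$ in the vector bundle with fibers $H^2(\mathcal O_{D_\tau})$. This bundle commutes with base change. The exponential sequence and $H^1(\mathcal O_D)=0$ therefore give:

**(NL)** *For a morphism $Y\to T$ of germs of complex spaces, $M$ extends to the family of divisors over $Y$ if and only if $Y\to T$ factors through $\mathcal N$. The extension is unique up to isomorphism.*

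Thus $\mathcal N$ is the Noether–Lefschetz locus of $M$, and $0\in\mathcal N$.

## 3. Chern–Simons functional vs. relative periods

We will construct a regular family of connections $A_\tau$ on $E$, starting at $A_0$, with three properties.

* **(P1)** $F^{0,2}_{A_\tau}\equiv0$ mod $I$.
* **(P2)** $W_E(z,A_\tau)-\Pi(\tau)\in I^2$.
* **(P3)** The map $\xi\mapsto[\partial_\xi A]$ from the kernel of the Hessian $\partial_u^2\Pi(0)$ to $H^1({\rm End}\,E)$ is surjective.

The kernel in (P3) is the tangent space of $\mathcal N\cap\{z=0\}$, so $\partial_\xi A$ is $\bar\partial$-closed by (P1). In sect. 3.4 we show that these properties imply (1.3).

### 3.1. Elementary transformations of non-integrable connections

Let $E,E'$ be bundles of equal rank, each with a functional (2.2). Suppose we have smooth families of connections $A,A'$ and of bundle maps $\sigma:E\to E'$ with

$$\sigma\circ\bar\partial_A=\bar\partial_{A'}\circ\sigma,\qquad\det\sigma=({\rm unit})\cdot h.\tag{3.1}$$

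Neither connection needs to be integrable. Let $M$ be the cokernel of $\sigma$ along $D$, and let $\gamma$ be its flux. We claim that

$$W_E(z,A)-W_{E'}(z,A')=\int_\Gamma\Omega_z\tag{3.2}$$

for a flat class $\Gamma$ with boundary dual to $\gamma$. This is an analogue for divisors of the Abel theorem in refs. [5, 7].

*Local form.* Since $\det\sigma$ vanishes to first order, $\sigma$ has corank one along $D$. Near $D$ choose a corank one subbundle $K\subset E$ on which $\sigma$ is injective, and a projection $p:E'\to\sigma(K)$. Put $\tilde M=\ker p$. Then $\sigma$ maps $\ker(p\sigma)$ to $\tilde M$ by $h$ times an isomorphism. Hence, as smooth bundles near $D$,

$$E=K\oplus(\tilde M\otimes L^{-1}),\qquad E'=K\oplus\tilde M,\qquad\sigma={\rm diag}(1,h).\tag{3.3}$$

*The relative cycle.* The form $\vartheta=\frac i{2\pi}\nabla h/h$ has type $(1,0)$ and is integrable. As a current it satisfies $d\vartheta=\lambda-\delta_D$. On $Z\setminus D$ define

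$$\Xi=H_E-H_{E'}-{\rm cs}(A,\sigma^*A')-\vartheta\wedge(\nu_E-\nu_{E'}).\tag{3.4}$$

This form is closed by (2.1). Its class does not change if $A$ or $A'$ is replaced by any other smooth connection, because ${\rm cs}(A_1,A_2)+{\rm cs}(A_2,A_3)-{\rm cs}(A_1,A_3)$ is exact.

The class is also locally constant in $\tau$. To see this, extend the connections trivially along $T$. The formulas (2.2) and (3.4) then define a closed form on the complement of $\{h=0\}$ in $Z\times T$.

By Lefschetz duality there is thus a flat class $\Gamma\in H_3(Z,D;\mathbb C)$ with

$$\int_\Gamma\alpha=\int_Z\alpha\wedge\Xi\tag{3.5}$$

for all closed 3-forms $\alpha$ with compact support in $Z\setminus D$.

*Its boundary.* We may compute the class of $\Xi$ using a connection on $E'$ that is block diagonal near $D$, and the connection on $E$ induced from it and from $L$ by (3.3). Near $D$ we then have

$${\rm cs}(A,\sigma^*A')=-\vartheta\wedge\big(c_1(\tilde M)-\tfrac12\lambda\big).$$

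As a current,

$$d\,\Xi=-\delta_D\wedge\big(c_1(M)-\tfrac12\lambda-\nu_E+\nu_{E'}\big).$$

So $\partial\Gamma$ is dual to the class in brackets. That class lies in $\ker i_*$ and differs from $c_1(M)$ by a class from $Z$. It is therefore $\gamma$.

*Its period.* Return to the operators in (3.1), at fixed $\tau$. The $(1,0)$ parts of the connections do not affect (3.2), so we choose them block diagonal near $D$ as above. By (3.1), $\sigma^*A'-A$ has type $(1,0)$ on all of $Z\setminus D$. It follows that

$$\Omega_z\wedge\Xi=\Omega_z\wedge(H_E-H_{E'}).\tag{3.6}$$

Near $D$ we have $\sigma^*A'-A={\rm diag}(0,\nabla h/h)$. Since $\vartheta\wedge\vartheta=0$, the form ${\rm cs}(A,\sigma^*A')=-{\rm cs}(\sigma^*A',A)$ is there the product of $\vartheta$ with a smooth form. In particular $\Xi$ is integrable.

The pull-back of $\Omega_z$ to $D$ vanishes. The radial homotopy in a tubular neighborhood therefore gives $\Omega_z=d\beta$ with $|\beta|=O({\rm dist}(\cdot,D))$. Let $\chi_\epsilon$ be a cutoff equal to one near $D$, supported in the $\epsilon$-tube, with $|d\chi_\epsilon|=O(1/\epsilon)$. Applying (3.5) to $\Omega_z-d(\chi_\epsilon\beta)$ yields

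$$\int_\Gamma\Omega_z=\int_Z\Omega_z\wedge\Xi-\int_Zd(\chi_\epsilon\beta)\wedge\Xi.$$

The forms $d(\chi_\epsilon\beta)$ are uniformly bounded and their supports shrink to $D$. So the last term tends to zero, and (3.6) proves (3.2).

### 3.2. An off-shell family of connections

We now start from a presentation (2.5).

*Holomorphic data over $\mathcal N$.* By (NL), $M$ extends to a line bundle $\mathcal M$ on the family of divisors over $\mathcal N$. This family is the subspace of the total space with ideal $(h,I)$. Since $H^1(M)=0$, all sections of $M$ extend, by cohomology and base change.

Extend the components $e_1,\dots,e_r$ of $e$, and a basis $e'_l$ of a complement to their span in $H^0(M)$, independently of $s$. The sections

$$e_j+\sum_ls_{jl}\,e'_l\tag{3.7}$$

define a surjection $\mathcal O^r\to\mathcal M$. Its kernel $\mathcal E$ is a deformation of $E$ over $\mathcal N$.

*Smooth extension to $T$.* On a neighborhood $U$ of $D$ choose a smooth splitting $\mathbb C^r=K_0\oplus\tilde M$ in which $K_0|_D$ is the pointwise kernel of $e$. Near each point of $D$, trivialize $\mathcal M$ and lift (3.7) to a holomorphic row vector $\psi_\alpha$ on the total space over $T$. The kernel of $\psi_\alpha$ is the graph of a regular map $f_\alpha:K_0\to\tilde M$.

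Two lifts agree up to a unit modulo $(h,I)$, so $f_\alpha-f_\beta$ has coefficients in $(h,I)\mathcal C$. Take a partition of unity $\rho_\alpha$ near $D$, shrink $U$, and put

$$f=\sum_\alpha\rho_\alpha f_\alpha,\qquad\psi=(-f,1):K_0\oplus\tilde M\to\tilde M,\qquad K=\ker\psi.$$

Locally $\psi$ is a unit times $\psi_\alpha$, modulo $(h,I)\mathcal C$.

Define $\mathbf E\subset\mathcal C^r$ by the condition that $\psi(v)$ be divisible by $h$. It equals $K\oplus h\tilde M$ on $U$ and $\mathcal C^r$ away from the divisor. So $\mathbf E$ is locally free, and the inclusion $\sigma:\mathbf E\to\mathcal C^r$ has determinant $({\rm unit})\cdot h$. At $\tau=0$ it is the smooth bundle underlying $E$.

*The connection.* The failure of $\bar\partial$ to preserve $K$ is the tensor $\zeta=\psi\circ\bar\partial|_K$. For a section $v$ of $K$ we have $\psi_\alpha(v)\in(h,I)\mathcal C$. This ideal has holomorphic generators, so

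$$\psi_\alpha(\bar\partial v)=\bar\partial\big(\psi_\alpha(v)\big)$$

also has coefficients in it. The same is then true of $\zeta$. Using a partition of unity, write

$$\zeta=h\,\zeta_0+\zeta_1,$$

where $\zeta_0$ is regular and $\zeta_1$ has coefficients in $I\mathcal C$.

Regard $\zeta_1$ as an endomorphism of $K\oplus\tilde M$ that vanishes on $\tilde M$. Let $\chi$ be a cutoff supported in $U$ and equal to one near $D$, and set

$$b=-\chi\,\zeta_1.\tag{3.8}$$

Near the divisor, $\psi((\bar\partial+b)v)=h\,\zeta_0(v)$ for sections $v$ of $K$. The operator $\bar\partial+b$ also commutes with $h$. It therefore preserves $\mathbf E$, and we define $\bar\partial_{A_\tau}$ as its restriction. At $\tau=0$ we have $b=0$ and recover the holomorphic bundle $E$.

*Properties (P1) and (P2).* Since $b\equiv0$ mod $I$,

$$F_{A_\tau}^{0,2}=\sigma^{-1}(\bar\partial b+b\wedge b)\,\sigma\equiv0\quad{\rm mod}\ I$$

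on $Z\setminus D$, and hence on $Z$. This is (P1).

Next apply (3.2) with $E'$ trivial, $A'=d+b$ and $H_{E'}={\rm cs}(d+b,d)$. It gives the exact formula

$$W_E(z,A_\tau)=\Pi(\tau)-\frac1{8\pi^2}\int_Z\Omega_z\wedge{\rm tr}\Big(b\wedge db+\tfrac23b^3\Big).\tag{3.9}$$

There is no term linear in $b$, because the trivial connection is flat in every complex structure. The integral thus lies in $I^2$, which is (P2).

### 3.3. Completeness of the family

A vector $\xi$ in the kernel of the Hessian is a morphism ${\rm Spec}\,\mathbb C[\epsilon]\to\mathcal N$ with $z=0$, where $\epsilon^2=0$. Along it $b$ vanishes, and $\psi$ agrees with (3.7) up to a unit modulo $h$. Hence $A_\tau$ pulls back to the Dolbeault operator of the first-order deformation $\mathcal E_\xi$, whose class is $[\partial_\xi A]$.

Conversely, let $E_\epsilon$ be any first-order deformation of $E$. The obstruction to extending $\sigma$ lies in $H^1(E^\vee)^r$, which vanishes by (2.5) and (2.6). Also $\det E_\epsilon$ is the trivial deformation of $L^{-1}$, since $H^1(\mathcal O_Z)=0$. The determinant of an extension $\sigma_\epsilon$ therefore defines a variation $\delta t$ of $D$.

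The cokernel of $\sigma_\epsilon$ is a line bundle on the deformed divisor. By (NL), $\delta t$ is tangent to $\mathcal N$ and this cokernel is the pull-back of $\mathcal M$.

The two surjections from $\mathcal O^r$ onto this line bundle differ by $\epsilon$ times an element of $H^0(M)^r$. The part in the span of the $e_j$ is removed by a constant automorphism $1+\epsilon g$ of $\mathcal O^r$. The remainder is a variation $\delta s$ in (3.7). So $E_\epsilon\simeq\mathcal E_\xi$ with $\xi=(\delta t,\delta s)$, which proves (P3).

If $E$ is simple and $H^0(E)=H^1(E)=0$, the same argument identifies the kernel of the map in (P3) with the variations of $\sigma$ modulo $\mathfrak{gl}_r$. Its dimension, which will be the number of fields $w$, is then

$$n_w=r\,\big(h^0(E^\vee)-r\big).\tag{3.10}$$

### 3.4. Integrating out the massive fields

This step uses only (P1)–(P3). By the implicit function theorem, a gauge transformation depending holomorphically on $\tau$ brings $A_\tau$ to the gauge $\bar\partial^*a=0$. It preserves the three properties. We can then write

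$$A_\tau=A_0+\phi(\tau)+m\big(z,\phi(\tau)\big)+n(\tau),\qquad n(\tau)\in{\rm im}\,\bar\partial^*.$$

The map $\Phi$ in (2.3) is locally biholomorphic in its last argument. It vanishes at $n=0$, and on $A_\tau$ it is $\equiv0$ mod $I$ by (P1). Applying its inverse gives $n\equiv0$ mod $I$.

Since $W_E$ is stationary at $n=0$, the difference $W_E(z,A_\tau)-W_{\rm eff}(z,\phi(\tau))$ has only quadratic and cubic terms in $n$. Together with (P2) this shows

$$\Pi(\tau)-W_{\rm eff}\big(z,\phi(\tau)\big)\in I^2.\tag{3.11}$$

The Morse lemma with parameters provides coordinates $(z,u',y)$ in which

$$\Pi=\Pi'(z,u')+\sum_iy_i^2,\qquad\partial_{u'}\Pi'(0)=0,\qquad\partial_{u'}^2\Pi'(0)=0.$$

In these coordinates $I=(\partial_{u'}\Pi',y)$, and the $u'$-directions at the origin span the kernel of the Hessian. Restricting (3.11) to $y=0$ gives

$$W_{\rm eff}\big(z,\phi(z,u',0)\big)-\Pi'(z,u')\in(\partial_{u'}\Pi')^2.$$

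By app. A there is a change of coordinates $u'=u'(z,\tilde u)$ with

$$\Pi'\big(z,u'(z,\tilde u)\big)=W_{\rm eff}\big(z,\phi(z,\tilde u,0)\big).$$

By (P3) the map $\tilde u\mapsto\phi(0,\tilde u,0)$ is a submersion at the origin. So the functions $z$, $\phi(z,\tilde u,0)$ and $y$ can be completed by further functions $w$ to a coordinate system. This is eq. (1.3), and (T1) is proved.

The redefinition in app. A is the identity on $\mathcal N$. On-shell, the coordinate $\phi$ therefore labels the kernel bundle $\mathcal E$.

## 4. Off-shell superpotential for spectral covers

The divisor of sect. 2.3 is in general not a spectral cover. We now prove the proposal of ref. [1] for the cover itself.

Let $\pi:Z\to B$ be a Weierstrass fibration over a smooth surface, with fixed complex structure. Let $\Sigma\subset Z$ be a smooth ample divisor for which $q=\pi|_\Sigma$ is finite, and let $M$ be a line bundle on $\Sigma$. Define $E$ by

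$$0\to E\to\pi^*q_*M\to i_*M\to0.\tag{4.1}$$

Then $E$ is the transform of $i_*M$ by the ideal sheaf of the diagonal in $Z\times_BZ$. Up to dualizing and a twist, these are the spectral cover bundles of ref. [4]. Their twisting class agrees with our $\gamma$ up to sign and classes restricted from $Z$. We take $L=\mathcal O(\Sigma)$ and let $T$ be the germ of $|\Sigma|$.

**(T2)** *There is a regular family of connections $A_t$ on $E$ such that, up to additive constants and for all $t$ near $0$,*

$$W_E(A_t)=\Pi(t)=W_{\rm eff}(\phi)+\sum_iy_i^2,\tag{4.2}$$

*where $(\phi,y)$ are local holomorphic coordinates on $|\Sigma|$.*

To prove this, let $\mathcal A$ be the holomorphic bundle of commutative algebras $q_*\mathcal O_{\Sigma_t}$ on $B\times T$. Write $\mathcal A_{\mathcal C}$ for its sheaf of regular sections, as germs along $B\times\{0\}$. The sequence

$$0\to q_*\mathbb Z\to\mathcal A_{\mathcal C}\xrightarrow{\ \exp2\pi i\ }\mathcal A_{\mathcal C}^\times\to0$$

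is exact, because the exponential of a finite-dimensional commutative algebra is a covering of its group of units. The middle term is fine and $q$ is finite. Hence $H^1(B,\mathcal A_{\mathcal C}^\times)\simeq H^2(\Sigma,\mathbb Z)$, and $c_1(M)$ determines an invertible $\mathcal A_{\mathcal C}$-module $\mathbf M$. It exists whether or not $\gamma$ remains of type $(1,1)$.

Choose a regular $(0,1)$-connection on $\mathbf M$ compatible with the module structure. Its curvature is an $\mathcal A$-valued $(0,2)$-form on $B$. Up to a constant factor it represents the image of $c_1(M)$ in $H^2(B,\mathcal A_t)=H^2(\mathcal O_{\Sigma_t})$, whose components generate $I$ by (2.7).

Regular $(0,q)$-forms give a fine resolution of $\mathcal A$. We can therefore shift the connection by a global regular $\mathcal A$-valued form so that its curvature has coefficients in $I\mathcal C$. At $t=0$ it is then integrable, and it defines $M$ because $H^1(\mathcal O_\Sigma)=0$.

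Let $\mathcal J=\ker(\pi^*\mathcal A\to\mathcal O_{\Sigma_t})$. This is a holomorphic vector bundle on $Z\times T$ and an ideal of $\pi^*\mathcal A$. Put

$$\mathbf E=\mathcal J\otimes_{\pi^*\mathcal A}\pi^*\mathbf M,\qquad\mathbf E'=\pi^*\mathbf M,$$

with the induced connections $A_t$ and $A'_t$. The inclusion $\mathbf E\to\mathbf E'$ satisfies (3.1), and the curvature of $A_t$ satisfies (P1).

The form ${\rm cs}(A'_t,A'_0)$ is pulled back from a complex surface, so it has no $(0,3)$ part. Hence $W_{E'}(A'_t)$ is constant, and (3.2) gives the first equality in (4.2) with no remainder.

Finally, the transform in (4.1) is an autoequivalence of the derived category [21]. It therefore identifies ${\rm Ext}^1(i_*M,i_*M)$ with $H^1({\rm End}\,E)$. The first space consists of the first-order deformations of the pair $(\Sigma,M)$. By (NL) it is the kernel of the Hessian of $\Pi$, and along such a vector $A_t$ is the deformation of (4.1). So the map in (P3) is bijective, and sect. 3.4 gives the second equality with no fields $w$.

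## 5. Dual 4-folds and general structure groups

### 5.1. A 4-fold for every bundle

Following ref. [8], associate to $(Z,D)$ the smooth non-compact CY 4-fold

$$X=\{v_+v_-=h\}\subset L\oplus\mathcal O_Z,\qquad\Omega^{4,0}=\Omega\wedge\frac{dv_-}{2\pi i\,v_-}.$$

The locus $|v_+|=|v_-|$ is a circle fibration over $Z$ whose fibers collapse over $D$. The preimage $\hat\Gamma$ of $\Gamma$ in it is a compact 4-cycle. Integrating over the circle and using (T1) gives

$$\int_{\hat\Gamma}\Omega^{4,0}=W_{\rm eff}(z,\phi)+\sum_iy_i^2.\tag{5.1}$$

This extends the relation of ref. [1] between 4-fold periods and the Chern–Simons functional, in its non-compact form, to all bundles. For an algebraic family of $(Z,\Omega)$ the left-hand side satisfies a Picard–Fuchs system.

The converse holds too. Let $M$ be any line bundle on a smooth ample divisor $D$. Tensoring with a high power of $\mathcal O_D(D)$ leaves $\gamma$ unchanged and makes $M$ globally generated with $H^1(M)=0$. Its sections then define a presentation (2.5). Changing $H_0$ shifts $\Gamma$ by an arbitrary closed cycle. Thus bundles and smooth ample divisors with holomorphic flux produce the same set of superpotentials, up to massive and free fields.

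### 5.2. Other structure groups and charged matter

Let $\mathcal P$ be a holomorphic principal bundle with simple structure group $G$. Let $V$ be associated to a faithful representation, with a metric coming from a reduction to the compact form of $G$. Then ${\rm ad}\,\mathcal P$ is a holomorphic and orthogonal direct summand of ${\rm End}\,V$, closed under the bracket.

For $\phi\in H^1({\rm ad}\,\mathcal P)$, eq. (2.3) can be solved within this summand. By uniqueness, that solution is $m(z,\phi)$. Up to the Dynkin index and a function of $z$, the superpotential of $\mathcal P$ is therefore the period (1.3) restricted to the submanifold

$$y=w=0,\qquad\phi\in H^1({\rm ad}\,\mathcal P).$$

Taking for $\mathcal P$ an $E_8$ bundle of a heterotic vacuum includes the couplings of the charged matter fields.

## 6. Two bundles on the quintic

### 6.1. A monad with vanishing flux

Let $E$ be the kernel of a map $\mathcal O^5\to\mathcal O(4)$ on a quintic, given by five generic quartics $g_1,\dots,g_5$. Then $E(1)$ is the familiar rank four deformation of $TZ\oplus\mathcal O$.

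Projection to the first four components is a presentation with $D=\{g_5=0\}$ and $M=\mathcal O_D(4)$. The flux vanishes, so $\Pi$ is independent of $t$. By (T1), $W_{\rm eff}$ is independent of $\phi$ for all $z$. This recovers the unobstructedness of this bundle.

### 6.2. An obstructed rank two bundle

Let $Z$ be the Fermat quintic $P+x_5^5=0$, where $P=x_1^5+\dots+x_4^5$, and fix $z=0$. The surface $D=\{x_5=0\}$ contains the line

$$C:\quad x_1+x_2=x_3+x_4=0.$$

These two linear forms generate $M=\mathcal O_D(1)\otimes\mathcal O_D(-C)$. The restriction sequence to $C$ shows that they span $H^0(M)$ and that $H^1(M)=0$.

The kernel $E$ has rank two, determinant $\mathcal O(-1)$ and $H^0(E)=H^1(E)=0$. In particular it is stable. The dual sequence $0\to\mathcal O^2\to E^\vee\to\mathcal O_D(C)\to0$ gives $h^0(E^\vee)=3$, so $n_w=2$ by (3.10).

Deform $D$ to $x_5=\ell$, with $\ell=\sum_{i=1}^4t_ix_i$. Let $\omega$ be the standard homogeneous volume form on $\mathbb P^3$. Up to a non-zero constant, eq. (2.7) reads

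$$\partial_{t_i}\Pi=\int_D\gamma\wedge{\rm Res}\,\frac{x_i\,\omega}{P+\ell^5}.$$

Expanding in $\ell$ and integrating gives

$$\Pi(t)-\Pi(0)=\sum_{n\ge1}(-1)^{n-1}\frac{(5n-5)!}{(n-1)!}\sum_{|k|=5n-4}J(k)\,\frac{t^k}{k!},\qquad J(k)=(n-1)!\int_D\gamma\wedge{\rm Res}\,\frac{x^k\omega}{P^n}.\tag{6.1}$$

Griffiths reduction gives $J(k)=0$ if some $k_i=4$. It also shows that raising $k_i$ by five multiplies $J(k)$ by $(k_i+1)/5$.

For $0\le k_i\le3$ the periods of the line are known [22]. They vanish unless $k_1+k_2=k_3+k_4=3$, in which case they equal $(-1)^{k_1+k_3}$ times a common non-zero constant.

The solution of the recursion is thus $J(k)\propto j(k_1,k_2)\,j(k_3,k_4)$, where

$$j(k_1,k_2)=(-1)^{k_1}\prod_{p=1}^{N-1}\Big(p-\frac{k_1+1}5\Big)\qquad\text{if }k_1+k_2=5N-2,$$

and $j=0$ otherwise. Inserting this in (6.1), with $n=N+N'$, we obtain

$$\Pi(t)-\Pi(0)\ \propto\sum_{N,N'\ge1}(-1)^n\frac{(5n-5)!}{(n-1)!}\,G_N(t_1,t_2)\,G_{N'}(t_3,t_4),\tag{6.2}$$

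where

$$G_N(t_1,t_2)=\prod_{p=1}^{N-1}\Big(p-\frac{t_1\partial_{t_1}+1}5\Big)\ \frac{(t_2-t_1)^{5N-2}}{(5N-2)!}.$$

The polynomial $G_N$ is divisible by $(t_2-t_1)^{4N-1}$. Hence (6.2) is $(t_2-t_1)^3(t_4-t_3)^3$ times a unit. The Hessian vanishes, so there are no fields $y$ and $h^1({\rm End}\,E)=4-n_w=2$. Absorbing a cube root of the unit into one field, (T1) gives

$$W_{\rm eff}={\rm const}+\phi_1^3\phi_2^3\tag{6.3}$$

to all orders, in suitable coordinates. The same monomial was found from matrix factorizations for a brane on such a line [23].

## 7. Conclusions

We have shown that Hodge theory computes the full tree-level superpotential of any holomorphic bundle on a projective CY 3-fold, including its dependence on the complex structure. A linear system of divisors provides the finite-dimensional off-shell deformation space asked for in ref. [1]. At fixed $z$, different presentations of one bundle give periods that differ only by a constant, a field redefinition, and massive and free fields. For spectral cover bundles the linear system of the cover already suffices.

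The result is local in field space, and the redefinition between $t$ and the harmonic coordinates $\phi$ is constructed implicitly. It does not address the Kähler potential or world-sheet instantons. In ref. [1] such corrections come from compactifying the dual 4-fold. It would be interesting to know for which non-elliptic backgrounds the periods (5.1) arise as a limit of those of a compact CY 4-fold.

## Appendix A. The field redefinition

The following is a version of Tougeron's lemma [17].

*Let $f(z,u)$ and $g(z,u)$ be holomorphic germs, and let $p=\partial_uf$. Suppose that $p(0)=0$, $\partial_u^2f(0)=0$ and $g-f\in(p)^2$. Then $g(z,u)=f(z,u+Qp)$ for a holomorphic matrix $Q(z,u)$, and $(z,u)\mapsto(z,u+Qp)$ is a local biholomorphism.*

Write $g-f=p^TCp$ with a holomorphic matrix $C$. Taylor's formula gives

$$f(z,u+v)=f(z,u)+p^Tv+v^TR(z,u,v)\,v,\qquad R(0,0,0)=0.$$

With $v=Qp$ it suffices to solve

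$$Q+Q^TR(z,u,Qp)\,Q=C(z,u).$$

At $(z,u)=0$ the left-hand side equals $Q$ for every $Q$. The implicit function theorem therefore gives a holomorphic solution with $Q(0)=C(0)$. Since $p$ and $\partial_up$ vanish at the origin, the $u$-derivative of $u+Qp$ there is the identity. This proves the lemma.
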